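\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\W{\mathcal{W}}
\def\wt{\widetilde}
\def\Ind{\operatorname{Ind}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}
\def\Alt{\operatorname{Alt}}

\begin{document}

\title[Euler Products for Whittaker Coefficients]{Euler Products for Whittaker Coefficients on Covers of Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible genuine automorphic representation of the $r$-fold cover of $Sp_{2n}$, $r\ge3$, whose Whittaker coefficient is not zero. We prove that this coefficient realizes every local Whittaker functional at any finite set of finite places. It follows that the coefficient is factorizable if and only if all the local Whittaker models are unique, and that it is a finite sum of Euler products if and only if almost all of them are. In the latter case $\pi$ is non-tempered at almost every place, and if $r$ is odd then $r$ divides $2n-1$, $2n$ or $2n+1$. For $n\ge2$, a nonzero Whittaker coefficient of a theta representation is a finite sum of Euler products exactly when $r=2n+1$, $4n-2$ or $4n$. This answers a question raised by Friedberg and Ginzburg.
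\end{abstract}

\maketitle

\section{Introduction}

On a split linear group, and on the classical metaplectic group, an irreducible representation over a local field has at most one Whittaker model. The Whittaker coefficient of an automorphic representation is therefore a product of local functionals. Many of the Euler products in the theory of $L$-functions arise in this way.

Now let $r\ge3$, let $F$ be a number field containing the $r$-th roots of unity, and let $Sp_{2n}^{(r)}(\A)$ be the $r$-fold cover of the adelic symplectic group. Here uniqueness fails: an unramified principal series has $(r/\gcd(r,2))^n$ independent Whittaker functionals. The global Whittaker coefficient is a single vector in an infinite tensor product of finite dimensional spaces, and the local theory does not say which one. For theta functions on covers of $SL_2$ this is the old problem of the coefficients that the Hecke relations leave undetermined.

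Friedberg and Ginzburg \cite{F-G} raised the question of when this vector is factorizable, and expected that it rarely is. By descent from a theta representation they constructed factorizable examples on the $2r$-fold cover of $Sp_{r+1}$ for $r$ odd, unconditionally for $r=3$ and under a conjecture on unipotent orbits in general. In their examples, as in those of Kazhdan and Patterson \cite{K-P} and Suzuki \cite{Su} for general linear groups, the factorization is traced to a uniqueness theorem. Gao \cite{Ga1} then determined which unramified theta representations have a unique Whittaker model, and much is now known about local Whittaker dimensions \cite{Ga2,G-G-K,Ka}.

These local results give sufficient conditions only. A global functional may well be a pure tensor when the local spaces are large, and Jacquet \cite{Ja} showed that this happens for periods over unitary groups. Nor does the symplectic group have a Fourier expansion which recovers a form from its Whittaker coefficient and could be used to exclude such behavior.

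In this paper we answer the question for all $n$ and $r$ and all irreducible automorphic representations $\pi$, cuspidal or not. Suppose that the Whittaker coefficient of $\pi$ is not zero. In Theorem~\ref{th1} we prove that, for any finite set $S$ of finite places, every Whittaker functional on $\otimes_{v\in S}\pi_v$ is obtained from the global one by fixing a vector outside $S$. No condition is imposed on the ramification or the residual characteristic. Thus the only linear relations at $S$ satisfied by all the Whittaker functions of $\pi$ are the local ones. Theorem~\ref{th2} deduces that the coefficient is factorizable if and only if every $\pi_v$ has a unique Whittaker model, and that it is a finite sum of Euler products if and only if almost every $\pi_v$ does.

This makes it possible to say how rare Euler products are. In Theorem~\ref{th3} we show that they occur only for representations that are non-tempered at almost all places. For $r$ odd we show that the Satake eigenvalues, with at most two exceptions, must fall into geometric progressions of length $r$. Hence, unless $r$ divides $2n-1$, $2n$ or $2n+1$, no irreducible automorphic representation of the cover has a nonzero factorizable Whittaker coefficient. Theorem~\ref{th4} settles the case of theta representations of rank $n\ge2$: a nonzero coefficient is a finite sum of Euler products exactly when $r=2n+1$, $4n-2$ or $4n$. The second of these is the family of covers found in \cite{F-G}. All the results are unconditional. We do not address whether a given Whittaker coefficient is nonzero.

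The proof uses the product of a form in $\pi$ with a classical theta function, as in the Rankin-Selberg integrals of \cite{G-PS-R}. If the Whittaker coefficient missed some local functional, the Siegel constant term of such a product would vanish at one cusp. The functional equations of Eisenstein series propagate this vanishing, and force a local Bessel distribution to vanish on the big cell. This is impossible, by an argument modeled on Aizenbud, Gourevitch and Kemarsky \cite{A-G-K}. The local part has the flavor of a local converse theorem (compare \cite{Zh}), and our choice of data at the other places of $S$ plays the role that stability of gamma factors plays for linear groups.

\section{Definition and Properties of the Whittaker Coefficient}

Let $n\ge1$ and $r\ge3$, and let $F$ be a number field containing the $r$-th roots of unity. Its archimedean places are complex. Let $G=Sp_{2n}$ act on column vectors, with basis $\epsilon_1,\dots,\epsilon_{2n}$, preserving the form with matrix $\left(\begin{smallmatrix}&I_n\\-I_n&\end{smallmatrix}\right)$. For $1\le j\le n$ let $E_j$ be the span of $\epsilon_1,\dots,\epsilon_j$, let $P_j$ be its stabilizer, and let $U_j$ be the unipotent radical of $P_j$. Write $P=P_n=MU$. We identify $GL_n$ with $M$ by $a\mapsto\diag(a,{}^ta^{-1})$, and write $u(b)=\left(\begin{smallmatrix}I_n&b\\&I_n\end{smallmatrix}\right)\in U$ for $b$ symmetric. Let $Z$ and $\overline Z$ be the upper and lower triangular unipotent subgroups of $M$, let $T$ be the diagonal torus, and put $N=ZU$ and $B=TN$. The long Weyl element is $w_0$. Fix a nontrivial character $\psi$ of $F\backslash\A$ and set
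$$\psi_N(zu(b))=\psi(z_{1,2}+\cdots+z_{n-1,n}+b_{n,n}).$$
Every generic character of $N(F)\backslash N(\A)$ is conjugate under $T(F)$ to one of these.

We work on the fiber product $\wt G(\A)$ of $Sp_{2n}^{(r)}(\A)$ with the metaplectic double cover, so that representations of both covers are representations of $\wt G(\A)$. This is a finite central extension of $G(\A)$, split over $G(F)$ and over unipotent subgroups. A tilde denotes an inverse image, and we say that a function vanishes on a subset of $G$ if it vanishes on the inverse image. For such extensions the theory of Eisenstein series is in \cite{M-W}, and the basic $p$-adic theory is in \cite{F-P,K-S}.

Let $\omega$ be the Weil representation, local or global, on Schwartz functions of a row vector $x$ of length $n$. We normalize it so that
$$\omega(a)\phi(x)=\gamma(a)|\det a|^{1/2}\phi(xa),\qquad \omega(u(b))\phi(x)=\psi(-xb\,{}^tx)\phi(x),$$
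where $a\in\wt M$ and $|\gamma(a)|=1$. The Heisenberg group supplies operators $\omega(y)$, for $y$ in the symplectic space, such that $\omega(g)\omega(y)\omega(g)^{-1}=\omega(gy)$. After scaling $y$, we have $\omega(y)\phi(x)=\psi(xy)\phi(x)$ for $y\in E_n$. In general $|\omega(y)\phi(x)|=|\phi(x+y^\flat)|$, where the $i$-th coordinate of $y^\flat$ is a fixed nonzero multiple of $\langle\epsilon_i,y\rangle$. We write $e_n=(0,\dots,0,1)$.

Let $\pi\cong\otimes\pi_v$ be an irreducible subrepresentation of the space of genuine automorphic forms on $Sp_{2n}^{(r)}(\A)$. For $\varphi\in\pi$ put
$$W_\varphi(g)=\int\limits_{N(F)\backslash N(\A)}\varphi(ug)\,\psi_N(u)^{-1}\,du,\qquad \W(\varphi)=W_\varphi(1).$$
We call $\W$ the Whittaker coefficient of $\pi$. It is \emph{factorizable} if it is a product of local Whittaker functionals, and \emph{Eulerian} if it is a finite sum of such products.

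For $v$ finite, let $J(\pi_v)$ be the largest quotient of $\pi_v$ on which $N(F_v)$ acts by $\psi_N$, and write $[\zeta]$ for the image of $\zeta\in\pi_v$. The dual of $J(\pi_v)$ is the space of Whittaker functionals. Its dimension $d_v$ is finite \cite{Pa}. If $S$ is a finite set of finite places we write $\pi=\pi_S\otimes\pi^S$ and $J(\pi_S)=\otimes_{v\in S}J(\pi_v)$. Then $\W$ is a functional on $J(\pi_S)\otimes\pi^S$.

\begin{theorem}\label{th1}
Suppose that $\W\ne0$, and let $S$ be any finite set of finite places. Then every Whittaker functional on $\pi_S$ is of the form $\zeta\mapsto\W(\zeta\otimes\eta)$ for some $\eta\in\pi^S$.
\end{theorem}

The proof occupies Sections~\ref{local}--\ref{proof}. We record the main consequence at once.

\begin{theorem}\label{th2}
Suppose that $\W\ne0$. If $\W$ is a sum of $k$ factorizable functionals, then $\prod_{v<\infty}d_v\le k$. The coefficient $\W$ is factorizable if and only if $d_v=1$ for all finite $v$, and it is Eulerian if and only if $d_v=1$ for almost all $v$.
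\end{theorem}

\begin{proof}
If $\W$ is a sum of $k$ products, the functionals $\W(\,\cdot\otimes\eta)$ on $\pi_S$ span a space of dimension at most $k$. By Theorem~\ref{th1} this dimension is $\prod_{v\in S}d_v$, for every $S$. Conversely, suppose that $d_v=1$ outside a finite set $S$, and expand $\W$ in a basis of $J(\pi_S)^*$ consisting of pure tensors. The cover splits at the complex places, so Whittaker models are unique there \cite{Sh}. Hence each of the $\prod d_v$ terms is factorizable.
\end{proof}

\section{Local Whittaker Functions and Bessel Distributions}\label{local}

In this section and the next, $F$ is a nonarchimedean completion, with integers $\mathcal O$, maximal ideal $\mathfrak p=(\varpi)$ and residue field of order $q$. Groups are identified with their $F$-points, and $\pi$ is an irreducible representation of $\wt G$ with $J(\pi)\ne0$. Near zero the exponential map lifts to $\wt G$, compatibly with conjugation. We use it to regard the principal congruence subgroups $K_m$, for $m$ large, as subgroups of $\wt G$.

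If $N_0$ is a compact open subgroup of $N$ and $f$ is a function on $\wt G$, put
$$f_{N_0}(g)=\operatorname{vol}(N_0)^{-1}\int_{N_0}f(gu)\,\psi_N(u)^{-1}\,du.$$
We use the same notation for vectors. A statement holds for \emph{large} $N_0$ if it holds whenever $N_0$ contains some fixed compact set.

\begin{lemma}\label{average}
Let $f$ be a vector-valued function on $\wt G$, right invariant under an open subgroup, such that $f(ug)=\rho(u)f(g)$ for a representation $\rho$ of $N$. Let $Y'\subset Y$ be closed unions of Bruhat cells. Suppose that $f$ vanishes on $Y'$, and that for each cell $BwB$ in $Y\setminus Y'$ there is a simple root $\alpha$ such that $w\alpha>0$ and $\rho$ is trivial on the root group of $w\alpha$. Then $f_{N_0}$ vanishes on $Y$ for large $N_0$.
\end{lemma}

\begin{proof}
Averaging preserves the hypotheses, so we may assume that $Y\setminus Y'$ is one cell $BwB$. The image of the support of $f$ in $B\backslash G$ is closed and does not meet the boundary of this cell. So for large $N_0$ the restrictions of $f$ and $f_{N_0}$ to the cell are supported in $BwN_0$. Enlarge $N_0$ to contain an element $x$ of the root group of $\alpha$ with $\psi_N(x)\ne1$. For $t\in\wt T$ we get $f_{N_0}(tw)=f_{N_0}(twx)=\psi_N(x)f_{N_0}(tw)$. Hence $f_{N_0}$ vanishes on $BwN_0$.
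\end{proof}

We shall apply this with two standard facts about roots.
\begin{enumerate}
\item[(R1)] If $R$ is a standard parabolic subgroup and $w$ is not in the open cell $Rw_0B$, then $w$ takes some simple root to a root of the unipotent radical of $R$.
\item[(R2)] If $w\ne1$ and $w\epsilon_1\in E_n$, then $w$ takes some simple root to a positive root that is not simple.
\end{enumerate}
Indeed, if the conclusion of (R1) fails, then $w^{-1}$ makes the dominant coweight defining $R$ antidominant. If the conclusion of (R2) fails, then $w=w_0w_L$, where $w_L$ is the long element of a proper standard Levi subgroup. Such a $w$ makes the highest root negative, and so $w\epsilon_1\notin E_n$.

For $1\le j\le n$ let $Y_j=\{g\in G:g\epsilon_1\in E_j^\perp\}$. This is a closed union of Bruhat cells which does not meet $P_jw_0B$. Note that $P\subset Y_n$.

\begin{lemma}\label{section}
There are a linear map $\kappa:J(\pi)\to\pi$ and a Whittaker function $W_0$ of $\pi$, with $W_0(1)=1$, such that for all $\xi\in J(\pi)$:
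\begin{enumerate}[\rm(i)]
\item $[\pi(g)\kappa\xi]=W_0(g)\,\xi$ for $g\in\wt Y_n$;
\item $\pi(g)\kappa\xi$ has image zero in the Jacquet module $\pi_{U_j}$ for $g\in\wt Y_j$, $1\le j\le n$.
\end{enumerate}
\end{lemma}

We call such a map $\kappa$ a \emph{good section}. The average of a good section over any $N_0$ is again good.

\begin{proof}
Let $W_1$ be a Whittaker function of $\pi$ with $W_1(1)=1$, and let $\zeta\in\pi$. The inverse image of $\{\pm1\}$ is central, so $f(g)=[\pi(g)\zeta]-W_1(g)[\zeta]$ vanishes near $\pm1$. For $t\in\wt T$ we have $f_{N_0}(t)=f(t)$ if $\psi_N(tut^{-1})=\psi_N(u)$ on $N_0$, and $f_{N_0}(t)=0$ otherwise. For large $N_0$ the first condition forces $t$ to be near $\pm1$. So $f_{N_0}$ vanishes on $B$. By Lemma~\ref{average} and (R2) it vanishes on $Y_n$ when $N_0$ is larger still. By Lemma~\ref{average} and (R1), the image of $\pi(g)\zeta_{N_0}$ in $\pi_{U_j}$ vanishes on $Y_j$. Now let $\zeta$ run over lifts of a basis of $J(\pi)$, and set $\kappa[\zeta]=\zeta_{N_0}$ and $W_0=(W_1)_{N_0}$.
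\end{proof}

For linear groups the next lemma is due to Lapid and Mao \cite{L-M}.

\begin{lemma}\label{stable}
For $\zeta\in\pi$ and $\check\zeta\in\check\pi$, the integral
$$\int_{N_0}\langle\pi(u)\zeta,\check\zeta\rangle\,\psi_N(u)^{-1}\,du$$
is independent of $N_0$ for large $N_0$. If this stable value is zero for all $\check\zeta$, then $[\zeta]=0$.
\end{lemma}

\begin{proof}
Embed $\pi$ in $\Ind_{\wt R}^{\wt G}\rho$, with $R=LV$ standard and $\rho$ irreducible supercuspidal. Since $J$ is exact, we may replace $\pi$ by the induced representation. Averaging the two vectors against $\psi_N^{\mp1}$ does not change the integral for large $N_0$. So by Lemma~\ref{average} and (R1) we may assume that both are supported in $Rw_0V$, compactly modulo $R$. The matrix coefficients of $\rho$ are compactly supported modulo the center. Hence
$$\langle\pi(u)\zeta,\check\zeta\rangle=\int_V\langle\zeta(w_0xu),\check\zeta(w_0x)\rangle\,dx$$
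has compact support in $u\in N$. This proves the first statement. The stable value is
$$\int_{N\cap L}\langle\rho(w_0lw_0^{-1})a,\check a\rangle\,\psi_N(l)^{-1}\,dl,\qquad a=\int_V\zeta(w_0x)\,\psi_N(x)^{-1}\,dx.$$
Here $\check a$ is defined similarly, and it can be any vector of $\check\rho$. Suppose that these values are all zero. Then any matrix coefficient of $a$ has zero twisted integral over every coset of $w_0(N\cap L)w_0^{-1}$. Being compactly supported modulo the center, it is killed by a twisted average over a compact subgroup. So is $a$, since $\rho$ is irreducible. Finally, $\zeta\mapsto a$ identifies the $(V,\psi_N)$-coinvariants of the functions supported in the open cell with $\rho$. Therefore $[\zeta]=0$.
\end{proof}

Consider a finite sum
\begin{equation}\label{W}
W(g)=\sum_i\lambda_i[\pi(g)\zeta_i],\qquad \lambda_i\in J(\pi)^*,\quad \zeta_i\in\pi.
\end{equation}
By Lemma~\ref{stable}, for $f\in C_c^\infty(\wt G)$ the integral
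$$\mathcal B_W(f)=\int_{N_0}\int_{\wt G}f(g)\,W(gu)\,\psi_N(u)^{-1}\,dg\,du$$
is independent of large $N_0$. The Bessel distribution $\mathcal B_W$ so defined transforms by $\psi_N$ on both sides. The following proof adapts the wave front set argument of \cite{A-G-K}. Its last step goes back to Howe \cite{H2}.

\begin{lemma}\label{bessel}
If $\mathcal B_W$ vanishes on $Bw_0B$, then $\sum_i\lambda_i\otimes[\zeta_i]=0$.
\end{lemma}

\begin{proof}
We may assume that the $\lambda_i$ are linearly independent. Then the tuples $(\lambda_i\circ\pi(f))_i$ exhaust a direct sum of copies of $\check\pi$. By Lemma~\ref{stable} it is therefore enough to prove that $\mathcal B_W=0$.

Suppose not, and let $w$ be of maximal length such that the support $\Sigma$ of $\mathcal B_W$ meets $BwB$. Since $w\ne w_0$, there is a simple root $\alpha$ with $w\alpha>0$. By Bernstein's localization principle, $NwtN$ can meet $\Sigma$ only if $\psi_N(wtxt^{-1}w^{-1})=\psi_N(x)$ for $x$ in the root group of $\alpha$. This determines $\alpha(t)$. Let $\overline N$ be opposite to $N$, and define an analytic function on the open set $w\overline NTN\supset BwB$ by $\Delta(w\bar utu)=\alpha(t)$. Then $\Delta$ is constant on $\Sigma\cap\Omega$, where $\Omega$ is a small compact open neighborhood of a point of $\Sigma$ in the cell. Uniformly for $g\in\Omega$ we have
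$$\Delta(g\exp X)=\Delta(g)\bigl(1+\tr(A_gX)+O(|X|^2)\bigr),$$
with $A_g\in\operatorname{Lie}G$ bounded. Since $\Delta(gtu)=\Delta(g)\alpha(t)$, the matrix $A_g$ lies in $\operatorname{Lie}B$, and its diagonal part is nonzero and independent of $g$. So its characteristic polynomial is fixed and different from $x^{2n}$.

For each large $m$ there is a coset $gK_m\subset\Omega$, with $g\in\Sigma$, on whose characteristic function $\mathcal B_W$ is not zero. Put $l=\lfloor3m/2\rfloor$, and define a character of $K_m$ by $\chi(\exp X)=\psi(\varpi^{-l}\tr(A_gX))$. By the expansion above, $\chi(k)=1$ whenever $gk\in\Sigma$. Hence $\mathcal B_W$ is not zero on the function $gk\mapsto\chi(k)$, and so $\int_{K_m}\chi(k)\pi(k)\,dk\ne0$.

Now $\pi$ is spanned by the translates of a vector fixed by some $K_{m_0}$. Thus $\chi$ is trivial on $K_m\cap g'K_{m_0}g'^{-1}$ for some $g'$. Taking dual lattices gives $A_g=A'+g'A''g'^{-1}$, with $|A'|\ll q^{m-l}$ and $|A''|\ll q^{-l}$. As $m\to\infty$, the characteristic polynomial of $A_g-A'$ tends both to that of $A_g$ and to $x^{2n}$. This is a contradiction.
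\end{proof}

The global argument will produce the hypothesis of the following proposition.

\begin{proposition}\label{criterion}
Let $W$ be as in \eqref{W}. Suppose that for every $N_0$ and every Schwartz function $\phi$ on $F^n$ there is a compact open subgroup $U_0\subset U$ such that
\begin{equation}\label{vanish}
\int_{U_0}W_{N_0}(gu)\,\omega(gu)\phi(e_n)\,du=0\qquad\text{for all }g\in\wt G.
\end{equation}
Then $\sum_i\lambda_i\otimes[\zeta_i]=0$.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty(\wt G)$ be supported in the big cell, and take $N_0$ so large that every compact open subgroup containing it computes $\mathcal B_W(f)$. On the big cell $\omega(g)$ is a Fourier transform up to elementary operators. So $\omega(g)\phi(e_n)=\int k(g,x)\phi(x)\,dx$, with a kernel $k$ that is locally constant and nowhere zero.

Choose a small compact open subgroup $K'\subset M$ which fixes $f$ and $W_{N_0}$ on the right and normalizes $N_0\cap U$, and such that $k(g,x)=k(g,e_n)$ when $f(g)\ne0$ and $x\in e_nK'$. Let $\phi$ be the characteristic function of $e_nK'$. Since \eqref{vanish} persists when $U_0$ is enlarged, we may take $U_0$ to be a dilate of $N_0\cap U$. It is then normalized by $K'$ and by $N_0$.

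Put $c(b)=\int f(g)W_{N_0}(gu(b))\,dg$. Multiplying \eqref{vanish} by $f(g)/k(g,e_n)$ and integrating, we obtain
$$\int_{e_nK'}\int_{U_0}c(b)\,\psi(-xb\,{}^tx)\,db\,dx=0.$$
Since $c(ab\,{}^ta)=c(b)$ for $a\in K'$, the inner integral does not depend on $x$. At $x=e_n$ it is a positive multiple of $\mathcal B_W(f)$, computed with the subgroup $U_0N_0$. Thus $\mathcal B_W(f)=0$, and Lemma~\ref{bessel} applies.
\end{proof}

\section{A Choice of Local Data}

Property (i) of a good section holds only on $Y_n$. We now show that it holds on the whole group after multiplication by a suitable function from the Weil representation.

Let $L$ be a standard Levi subgroup of $M$. Put $Z_L=Z\cap L$, and let $V_L\subset\overline Z$ be the unipotent radical of the block lower triangular subgroup of $M$ with Levi part $L$. Let $\mathcal G_L$ be the space of smooth functions on $\wt L$ that transform by $\psi_N$ under $Z_L$ on the left and have compact support modulo $Z_L$. Suppose that $L'\subset L$ and $V=V_{L'}\cap L$. By (R1), only the open double coset contributes to the Jacquet module of $\mathcal G_L$ along $V$ (compare \cite{B-H}). So for $f\in\mathcal G_L$,
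\begin{equation}\label{jacquet}
f\text{ is zero in }(\mathcal G_L)_V\quad\Longleftrightarrow\quad\int_Vf(xl)\,dx=0\text{ for all }l\in\wt L'.
\end{equation}
On the support of a Whittaker function on $\wt G$, the torus part of the Iwasawa decomposition satisfies $|t_1|\ll\cdots\ll|t_n|\ll1$. Hence its restriction to a level set of $|\det|$ in $\wt M$ lies in $\mathcal G_M$. In particular, the local integrals over $V_L$ below converge.

\begin{proposition}\label{data}
Let $\kappa$ and $W_0$ be as in Lemma~\ref{section}. There is a Schwartz function $\phi$ such that, with $h_0(g)=W_0(g)\,\omega(g)\phi(e_n)$, the following hold.
\begin{enumerate}[\rm(a)]
\item $\omega(g)\phi(e_n)\,[\pi(g)\kappa\xi]=h_0(g)\,\xi$ for all $g\in\wt G$ and $\xi\in J(\pi)$.
\item For each $g\in\wt G$ and $1\le j\le n$, either $\pi(g)\kappa\xi$ is zero in $\pi_{U_j}$ for all $\xi$, or $\omega(g)\phi$ vanishes on the subspace $x_1=\cdots=x_j=0$.
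\item For each $L$, the function $g\mapsto\int_{V_L}h_0(xg)\,dx$ is not identically zero.
\end{enumerate}
\end{proposition}

For (c) we need a lemma in the spirit of Howe \cite{H1}. Let $l$ be a large integer, and choose $\tau\in F^*$ so that $x\mapsto\psi(\tau x)$ has conductor $\mathfrak p^{2l}$. For an $n\times n$ matrix $A$ write $\chi_A(1+X)=\psi(\tau\tr(AX))$. Let $D=\diag(1,\varpi^2,\dots,\varpi^{2n-2})$.

\begin{lemma}\label{split}
Fix $c\ge0$ and a matrix $A$ conjugate to $D$. For $l$ large, every smooth representation $\sigma$ of $\wt M$ that contains the character $\chi_A$ of $K_{l+c}\cap M$ satisfies $\sigma_{\overline Z}\ne0$.
\end{lemma}

\begin{proof}
After conjugating and increasing $c$, we may assume that $A=D$. Let $\mathfrak j$ be the lattice of matrices with $X_{i,j}\in\mathfrak p^{\,l+1-\min(i,j)}$, and let $\Gamma=1+\mathfrak j$. For $l$ large, $\Gamma$ is a group, its quotient by $K_{l+c}\cap M$ is abelian, and $\chi_{D'}$ is a character of $\Gamma$ for every diagonal $D'$ near $D$. So $\sigma$ contains a character $\chi_{D+A'}$ of $\Gamma$ with $A'\equiv0\bmod\mathfrak p^{l-c}$. The eigenvalues of $D$ are distinct, so $D+A'$ is conjugate to such a $D'$ by a matrix $1+O(q^{-l})$. This matrix normalizes $\Gamma$. Thus $\sigma$ contains the character $\chi_{D'}$ of $\Gamma$.

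Let $p_0$ be the projection onto this character. Put $t=\diag(1,\varpi^{-1},\dots,\varpi^{1-n})$, $p_i=t^ip_0t^{-i}$ and $\overline Z_i=t^i(\Gamma\cap\overline Z)t^{-i}$. By the Iwahori factorization, $p_{i+1}$ acts on the image of $p_i$ as the average over $\overline Z_{i+1}$. An element $u\in\overline Z_1$ normalizes $\Gamma$, and conjugation by $u$ multiplies $\chi_{D'}(1+X)$ by $\psi(\tau\tr((D'u-uD')Xu^{-1}))$. We have $\mathfrak ju^{-1}=\mathfrak j$ and $|D'_i-D'_j|=q^{2-2i}$ for $i<j$. So this factor is trivial on $\mathfrak j$ only if $u\in\Gamma$. Hence $p_0p_1p_0=[\overline Z_1:\overline Z_0]^{-1}p_0$.

It follows that $p_{i+1}$ is injective on the image of $p_i$ for all $i$. So a nonzero vector in the image of $p_0$ has nonzero average over every $\overline Z_i$. These groups exhaust $\overline Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{data}]
Let $A$ be the companion matrix conjugate to $D$, with ones on the subdiagonal and last column $y_0$. The first entry of $y_0$ is not zero. Let $\phi_0$ be the characteristic function of $\mathcal O^n$, and put
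$$d=\diag(\tau^{n-1},\dots,\tau,1),\qquad y=\tau dy_0\in E_n,\qquad \phi=\omega(y)\phi_0.$$
As $l\to\infty$, the vector $\tau^{-n}y$ tends to a nonzero multiple of $\epsilon_1$. We show that $\phi$ has the required properties when $l$ is large.

Let $K$ be the inverse image of $G(\mathcal O)$, and let $K'\subset K$ be an open subgroup fixing $W_0$ and the image of $\kappa$. On the compact set $K\setminus\wt Y_jK'$, the quantity $\max_{i\le j}|\langle\epsilon_i,k\epsilon_1\rangle|$ is bounded below. So on this set one of the first $j$ coordinates of $(ky)^\flat$ has size $\gg|\tau|^n$. Also $\omega(k)\phi=\omega(ky)\omega(k)\phi_0$, and the functions $\omega(k)\phi_0$ are supported in a common compact set. Therefore, given $C$, for large $l$ we have
\begin{equation}\label{support}
\omega(k)\phi(x)=0\qquad\text{if }k\in K\setminus\wt Y_jK'\text{ and }|x_1|,\dots,|x_j|\le C.
\end{equation}
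Both alternatives in (b) are unchanged by left translation by $\wt B$. So (b) follows from \eqref{support} and Lemma~\ref{section}(ii). For (a), suppose that $[\pi(g)\kappa\xi]\ne W_0(g)\xi$, and write $g=utk$ with $u\in N$, $t\in\wt T$ and $k\in K$. Then $k\notin\wt Y_nK'$, and $|t_n|$ is bounded independently of $l$. Since $\omega(g)\phi(e_n)$ is a multiple of $\omega(k)\phi(t_ne_n)$, it is zero by \eqref{support}.

To prove (c) it is enough to treat $V_L=\overline Z$. Write $a\in M$ near the identity as $z\bar b$, with $z\in Z$ and $\bar b$ lower triangular, and put $\Psi(a)=\sum_iz_{i,i+1}+e_n\bar by_0$. Then
$$\Psi(1+X)=\Psi(1)+\tr(AX)+O(|X|^2).$$
Conjugation by $d$ contracts the entries of $\bar b$ below the diagonal, so $d\bar bd^{-1}$ fixes $W_0$ and $\phi_0$. Hence $h_0(dad^{-1})=\psi(\tau\Psi(a))$ on a neighborhood of the identity which does not depend on $l$.

Let $\sigma\subset\mathcal G_M$ be generated by the restriction $h_1$ of $h_0$ to $\{a\in\wt M:|\det a|=1\}$. For a suitable $c$ independent of $l$, the projection of $h_1(\,\cdot\,d^{-1})$ to the character $\chi_A$ of $K_{l+c}\cap M$ is nonzero at $d$. By Lemma~\ref{split}, $\sigma_{\overline Z}\ne0$. Now (c) follows from \eqref{jacquet} and the exactness of the Jacquet functor.
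\end{proof}

\section{Computation of the Constant Terms}

We return to the number field, and write $[H]=H(F)\backslash H(\A)$. A subscript $V$ denotes the constant term along the unipotent group $V$. Let $\varphi$ be a finite sum of translates of automorphic forms, let $\phi$ be a Schwartz function on $\A^n$, and put
$$\theta(g)=\sum_{x\in F^n}\omega(g)\phi(x),\qquad \Phi=\varphi\,\theta,\qquad h(g)=W_\varphi(g)\,\omega(g)\phi(e_n).$$

We first dispose of convergence. For $a\in GL_n$, let $\iota(a)$ be the vector formed by the exterior products of the last $j$ rows of $a$, for $1\le j\le n$. The map $\iota$ is injective on $Z\backslash GL_n$. Let $g$ range over a compact set $\Omega$. By the usual gauge estimate for functions of uniform moderate growth, $h(ag)$ vanishes unless the finite part of $\iota(a)$ lies in a fixed compact set. Moreover $h(ag)\ll_k|\det a|^{-C}(1+\|\iota(a)_\infty\|)^{-k}$ for a fixed $C$ and all $k$. Hence
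\begin{equation}\label{gauge}
\sum_{\gamma\in Z(F)\backslash M(F)}\ \sup_{g\in\Omega}|h(\gamma ag)|
\end{equation}
converges, and has moderate growth in $a\in\wt M(\A)$.

\begin{proposition}\label{expansion}
Suppose that for each $g\in\wt G(\A)$ and $1\le j\le n$, either $\varphi_{U_j}(g)=0$ or $\omega(g)\phi$ vanishes on the subspace $x_1=\cdots=x_j=0$. Then $\Phi$ is rapidly decreasing, and for every standard Levi subgroup $L\subset M$,
\begin{equation}\label{constant}
\Phi_{V_LU}(g)=\sum_{\gamma\in Z_L(F)\backslash L(F)}\ \int_{V_L(\A)}h(\gamma xg)\,dx.
\end{equation}
\end{proposition}

\begin{proof}
The constant term $\theta_{U_j}$ is the part of the sum defining $\theta$ with $x_1=\cdots=x_j=0$. So $\varphi_{U_j}\theta_{U_j}=0$, and
$$\Phi=(\varphi-\varphi_{U_j})\,\theta+\varphi_{U_j}\,(\theta-\theta_{U_j}).$$
By \cite{M-W}, I.2.10, on a Siegel set this is bounded by a fixed power of the height times any negative power of the $j$-th simple root. This holds for every $j$, so $\Phi$ is rapidly decreasing.

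Put $\varphi_x(g)=\int_{[U]}\varphi(u(b)g)\,\psi(-xb\,{}^tx)\,db$. Then $\Phi_U(g)=\sum_x\varphi_x(g)\,\omega(g)\phi(x)$, and the term $x=0$ vanishes by the hypothesis with $j=n$. Let $Q\subset M$ be the stabilizer of $e_n$. We obtain
$$\Phi_U(g)=\sum_{\gamma\in Q(F)\backslash M(F)}\varphi_{e_n}(\gamma g)\,\omega(\gamma g)\phi(e_n).$$
Suppose that $\omega(g)\phi(e_n)\ne0$. Then the same holds at every point of $\wt Q(\A)U(\A)g$, so $\varphi_{U_j}$ vanishes on this set for $j<n$. Thus $a\mapsto\varphi_{e_n}(ag)$ is a cuspidal function on $\wt Q(\A)$. The expansion of Piatetski-Shapiro and Shalika \cite{Sh} involves only rational and unipotent elements, so it applies on the cover. It gives $\varphi_{e_n}(g)=\sum_{\gamma\in Z(F)\backslash Q(F)}W_\varphi(\gamma g)$. This proves \eqref{constant} for $L=M$.

For general $L$, integrate over $[V_L]$. If $\gamma$ is outside the open cell $ZLV_L$, then $\psi_N$ is nontrivial on $Z\cap\gamma V_L\gamma^{-1}$ by (R1), and $\gamma$ contributes zero. The open cell gives \eqref{constant}.
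\end{proof}

Next we remove the sum, and the integral outside $S$, from \eqref{constant}. Fix a finite set $S$ of finite places, and put $F_S=\prod_{v\in S}F_v$. From now on we enlarge $\pi^S$ to the span of its translates by $\wt G(\A^S)$. We take $\varphi=\zeta\otimes\eta$ and $\phi=\phi_S\otimes\phi^S$, with $\zeta\in\pi_S$ and $\phi_S$ fixed, and we call $(\eta,\phi^S)$ the \emph{outer data}. Let $h'$ be a fixed finite linear combination of right translates of $h$ by elements of $\wt G(F_S)$.

\begin{lemma}\label{localize}
Let $g\in\wt G(F_S)$. If the right hand side of \eqref{constant}, formed with $h'$, is zero for all outer data, then $\int_{V_L(F_S)}h'(xg)\,dx=0$ for all outer data.
\end{lemma}

\begin{proof}
For $0\le j\le n$, let $Q_j\subset M$ be the group of matrices $\left(\begin{smallmatrix}a&*\\0&z\end{smallmatrix}\right)$ with $z$ upper triangular unipotent of size $j$. Put $X_j=V_L(F_S)\times(V_L\cap Q_j)(\A^S)$ and
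$$\Lambda_j(g)=\sum_{\gamma\in Z_L(F)\backslash(L\cap Q_j)(F)}\ \int_{X_j}h'(\gamma xg)\,dx.$$
By \eqref{gauge} and induction on $j$, this converges even when $h'(\gamma xg)$ is replaced by the supremum of its absolute value for $g$ in a compact subset of $\wt G(\A)$. So $\Lambda_j$ is continuous on $\wt G(\A)$. We know that $\Lambda_0(g)=0$ for all outer data, and we must prove the same for $\Lambda_n(g)$.

Assume it for $\Lambda_j(g)$. Put $i=n-j$ and let $y\in(\A^S)^i$. If $j=0$, multiply $\phi^S(x)$ by $\psi(xy)$. If $j>0$, translate $\eta$ by the unipotent matrix which has $y$ above the diagonal in column $i+1$. In either case $h'(\gamma xg)$ is multiplied by $\psi(by)$, where $b\in(\A^S)^i$ consists of the first $i$ entries of the $i$-th row of $\gamma x$. Thus the image of the finite measure $h'(\gamma xg)\,dx$ under $(\gamma,x)\mapsto b$ has zero Fourier transform, and so is zero.

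Write $b=(b',b'')$, where $b''$ lies in the diagonal block of $L$ containing the index $i$. Then $b''$ is rational, and $b''=(0,\dots,0,1)$ exactly when $\gamma\in Q_{j+1}$. On this slice the measure is $\Lambda_{j+1}(x(b')g)\,db'$, where $x(b')$ is the identity matrix with $b'$ inserted in row $i$. The density is continuous, so it vanishes at $b'=0$.
\end{proof}

The functional equations of Eisenstein series enter through the following proposition.

\begin{proposition}\label{eisenstein}
Let $v$ be a finite place and let $K_v\subset\wt G(F_v)$ be a deep principal congruence subgroup. There is a compact open subgroup $U_0\subset U(F_v)$ with the following property. Let $\Phi$ be a smooth, rapidly decreasing, right $K_v$-invariant function on $G(F)\backslash\wt G(\A)$, such that $\Phi_U(g)=0$ whenever $g_v\in\wt P(F_v)$. Put $\Phi'(g)=\int_{U_0}\Phi(gu)\,du$. Let $R=LV$ be a parabolic subgroup contained in $P$, and let $\rho$ be an irreducible cuspidal representation of $\wt L(\A)$ such that $\rho_v$ is supercuspidal. Then
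$$\int\limits_{L(F)\backslash\wt L(\A)^1}\Phi'_V(lg)\,\beta(l)\,dl=0\qquad\text{for all }\beta\in\rho,\ g\in\wt G(\A).$$
\end{proposition}

\begin{proof}
Conjugating by $P(F)$, we may assume that $R$ is standard, with $L=GL_{n_1}\times\cdots\times GL_{n_k}\subset M$. For $s\in\C^k$ let $I(\rho,s)=I_v\otimes I^v$ be the induced representation, and let $E(f,s)$ be its Eisenstein series. Since $\Phi$ is rapidly decreasing, $\int\Phi\,E(f,s)$ is meromorphic in $s$. Fix $f^v\in I^v$ and a point $s$ in general position, and put
$$\ell(f_v)=\int\limits_{G(F)\backslash\wt G(\A)}\Phi(g)\,E(f_v\otimes f^v,s)(g)\,dg.$$
Then $\ell$ is a $K_v$-fixed vector in the contragredient $\check I_v$. We claim that its image in the Jacquet module $(\check I_v)_U$ is zero.

Let $t$ be a positive power of a lift of $\varpi I_n$ which is central in $\wt M(F_v)$. Since $\rho_v$ is supercuspidal, the geometric lemma gives $(\check I_v)_U$ a filtration with $2^k$ pieces. They are indexed by the Weyl elements $w$ that invert some of the $k$ blocks, and the piece for $w$ is induced to $\wt M(F_v)$ from the contragredient of $(w\rho_v,ws)$. For $s$ in general position, $t$ acts on the pieces by distinct scalars. So $(\check I_v)_U$ is the direct sum of these eigenspaces.

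Realize $\check I_v$ as a representation induced from $\wt P(F_v)$. The projection to the piece $w=1$ is then evaluation at the identity. Suppose that $f_v$ is supported in $\wt P(F_v)K_v$. Unfolding the Eisenstein series and using the hypothesis on $\Phi_U$, we get $\ell(f_v)=0$ in the domain of convergence, and hence in general. So the component of $\ell$ in the piece $w=1$ is zero.

For any $w$, the functional equation $E(f,s)=E(M(w,s)f,ws)$ of \cite{M-W}, IV.1.10, gives $\ell=\ell_w\circ M_v(w,s)$. Here $\ell_w$ is the functional defined in the same way for $(w\rho,ws)$ and the vector $M^v(w,s)f^v$. The argument just given shows that $\ell_w$ has zero component in the eigenspace of $t$ labeled by $w$. The transpose of $M_v(w,s)$ respects these eigenspaces, so the same is true of $\ell$. This proves the claim.

Let $p$ be the projection onto the $K_v$-fixed vectors. By the Iwahori factorization, $(ptp)^i\ell$ is the translate by $t^i$ of the average of $\ell$ over $t^{-i}(K_v\cap U)t^i$. By the claim this is zero for some $i$. It is therefore zero as soon as $i\ge\dim\check I_v^{K_v}$. By uniform admissibility (\cite{F-P}, Theorem 6.4), this dimension has a bound $i_0$ depending only on $K_v$. Put $U_0=t^{-i_0}(K_v\cap U)t^{i_0}$. Then $\int\Phi'E(f,s)=0$ for all $f$ and for $s$ in general position, hence throughout the domain of convergence. Unfolding this integral and applying Mellin inversion in $s$ proves the Proposition.
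\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{proof}

Since $\W\ne0$, every $J(\pi_v)$ is nonzero. So the Theorem for a set $S$ implies it for each subset, and we may assume that $|S|\ge2$. Let
$$\mathcal K=\{\xi\in J(\pi_S):\W(\xi\otimes\eta)=0\text{ for all }\eta\in\pi^S\}.$$
This space is unchanged by our enlargement of $\pi^S$, because automorphic forms are real analytic on the connected group $G(F_\infty)$. Since $J(\pi_S)$ is finite dimensional, the Theorem asserts that $\mathcal K=0$. We know that $\mathcal K\ne J(\pi_S)$. It is therefore enough to prove that $\mathcal K$ is stable under $\operatorname{End}J(\pi_v)$ for each $v\in S$.

Fix $v\in S$ and $\xi\in\mathcal K$. Write $\xi=\sum_i\xi_i\otimes\xi^i$, where the $\xi_i$ form a basis of $J(\pi_v)$. For $\eta\in\pi^S$ let $\lambda_i^\eta=\W(\,\cdot\otimes\xi^i\otimes\eta)\in J(\pi_v)^*$. We must show that all the $\lambda_i^\eta$ are zero.

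At each place $v'\ne v$ of $S$ choose a good section $\kappa_{v'}$, and let $\phi_{v'}$ and $h_{0,v'}$ be as in Proposition~\ref{data}. At $v$ take any good section $\kappa_v$ and any Schwartz function $\phi_v$. Let
$$\varphi=\Bigl(\bigotimes_{v'\in S}\kappa_{v'}\Bigr)\xi\otimes\eta,\qquad \phi=\Bigl(\bigotimes_{v'\in S}\phi_{v'}\Bigr)\otimes\phi^S,$$
with arbitrary outer data. Proposition~\ref{data}(b), at any one place $v'\ne v$, shows that Proposition~\ref{expansion} applies. By Proposition~\ref{data}(a),
\begin{equation}\label{product}
h(g)=W^{\pi(g^S)\eta}(g_v)\,\omega(g_v)\phi_v(e_n)\cdot\omega(g^S)\phi^S(e_n)\prod_{v'\in S,\ v'\ne v}h_{0,v'}(g_{v'}),
\end{equation}
where
$$W^\eta(g_v)=\sum_i\lambda_i^\eta[\pi_v(g_v)\kappa_v\xi_i].$$
If $g_v\in\wt P(F_v)$, then Lemma~\ref{section}(i) gives $W^\eta(g_v)=W_0(g_v)\,\W(\xi\otimes\eta)=0$. By \eqref{constant} with $L=M$, the function $\Phi=\varphi\theta$ satisfies the hypothesis of Proposition~\ref{eisenstein}, with a group $K_v$ which does not depend on the outer data. Let $U_0$ and $\Phi'$ be as in that Proposition, and put $h'(g)=\int_{U_0}h(gu)\,du$. Then \eqref{constant} holds for $\Phi'$ and $h'$. We claim that the function
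$$H^\eta(g_v)=\int_{U_0}W^\eta(g_vu)\,\omega(g_vu)\phi_v(e_n)\,du$$
is zero for all $\eta$.

Suppose not. Choose a minimal standard Levi subgroup $L\subset M$ such that
$$H_L^\eta(g_v)=\int_{V_L(F_v)}H^\eta(xg_v)\,dx$$
is not identically zero for some $\eta$, and put $V=V_LU$. By \eqref{product} and Proposition~\ref{data}(c), there is a $g\in\wt G(F_S)$ such that $\int_{V_L(F_S)}h'(xg)\,dx\ne0$ for some outer data. By Lemma~\ref{localize} we may choose the outer data so that $\Phi'_V(g)\ne0$. By \eqref{constant} and the minimality of $L$, the constant terms of $\Phi'$ along $V_{L'}U$ vanish for all $L'\subsetneq L$. Thus $l\mapsto\Phi'_V(lg)$ is a nonzero bounded cuspidal function on $L(F)\backslash\wt L(\A)^1$. It therefore has a nonzero pairing with a form $\beta$ in some irreducible cuspidal representation $\rho$.

We show that $\rho_v$ is supercuspidal. By \eqref{constant} the pairing unfolds to
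$$\int\limits_{Z_L(\A)\backslash\wt L(\A)^1}h'_L(lg)\,W_\beta(l)\,dl,\qquad h'_L(g)=\int_{V_L(\A)}h'(xg)\,dx,$$
where $W_\beta$ is the Whittaker function of $\beta$ for $\psi_N^{-1}$. This converges absolutely, by \eqref{gauge} and the rapid decay of $\beta$. Let $L_v^0\subset L(F_v)$ be the subgroup on which the determinants of all the blocks are units. By Fubini's theorem there is an $l_0$ such that
\begin{equation}\label{pairing}
\int\limits_{Z_L(F_v)\backslash\wt L_v^0}h'_L(ll_0g)\,W_\beta(ll_0)\,dl\ne0.
\end{equation}
Let $f(l)$ be $h'_L(ll_0g)$ on $\wt L_v^0$ and zero on the rest of $\wt L(F_v)$. On $\wt L_v^0$ this is a linear combination of right translates of the functions $H_L^\eta$. So $f\in\mathcal G_L$. By \eqref{jacquet} and the minimality of $L$, all proper Jacquet modules of the representation generated by $f$ vanish. By \eqref{pairing} this representation pairs nontrivially with $\rho_v$. Hence $\rho_v$ is supercuspidal. This contradicts Proposition~\ref{eisenstein}, and the claim is proved.

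The claim holds for every $\phi_v$ and every good section $\kappa_v$, in particular for all averages of a given good section. So each $W^\eta$ satisfies the hypothesis of Proposition~\ref{criterion}. We conclude that $\sum_i\lambda_i^\eta\otimes\xi_i=0$, that is, all the $\lambda_i^\eta$ are zero. This completes the proof of Theorem~\ref{th1}.\qed

\section{The Satake Parameters in the Eulerian Case}

The dual group of $Sp_{2n}^{(r)}$ is $SO_{2n+1}(\C)$ for $r$ odd and $Sp_{2n}(\C)$ for $r$ even. Theorem~\ref{th2} turns the existence of an Euler product into a condition on Satake parameters. For $r$ odd we find the symplectic counterpart of the parameters of Suzuki's distinguished representations \cite{Su}.

\begin{theorem}\label{th3}
Suppose that the Whittaker coefficient of $\pi$ is nonzero and Eulerian. Then $\pi_v$ is non-tempered for almost all $v$. If $r=2r'+1$ is odd, then for almost all $v$ the $2n+1$ eigenvalues of the Satake parameter of $\pi_v$ form a multiset
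\begin{equation}\label{strings}
C\ \cup\ \bigcup_{j=-r'}^{r'}q_v^{\,j}A,
\end{equation}
where $A$ is a nonempty multiset and $C$ is a subset of $\{1,-1\}$. In particular, $r$ then divides $2n-1$, $2n$ or $2n+1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th2} we may assume that $d_v=1$, that $v\nmid2r$, and that $\pi_v$ and $\psi_v$ are unramified. Write $q=q_v$. If $r$ is even, the unitary unramified principal series are irreducible (\cite{Ga2}, Section 7). They have $(r/2)^n>1$ independent Whittaker functionals, so $\pi_v$ is not tempered. For $r$ odd it is enough to prove \eqref{strings}.

We use the following results of Gao, Gurevich and Karasiewicz (\cite{G-G-K}, Theorems 1.1 and 1.2). The genuine Iwahori-Hecke algebra has a Bernstein presentation, with commutative part $\mathcal A=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ and simple roots $z_i/z_{i+1}$ and $z_n$. The Weyl group orbits in $(\mathbb Z/r\mathbb Z)^n$ correspond to the tuples $\mathbf k=(k_1,\dots,k_{r'},k_0)$ of nonnegative integers with sum $n$. The stabilizers are the standard parabolic subgroups
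$$\mathfrak W_{\mathbf k}=S_{k_1}\times\cdots\times S_{k_{r'}}\times\bigl(S_{k_0}\ltimes\{\pm1\}^{k_0}\bigr),$$
and each orbit is splitting in the sense of \cite{G-G-K}. Let $\varepsilon_{\mathbf k}$ be the idempotent of the sign character of the finite Hecke algebra of $\mathfrak W_{\mathbf k}$. Then for a generic character of conductor $\mathfrak p$, the Whittaker dimension of an irreducible representation $\pi'$ with Iwahori-fixed vectors is $\sum_{\mathbf k}\dim\varepsilon_{\mathbf k}\pi'^I$.

Conjugation by the similitude $\diag(\varpi^rI_n,I_n)$, followed by an element of $T$, takes $\psi_N$ to a character of conductor $\mathfrak p$. So we apply this formula to the conjugate $\pi'$ of $\pi_v$. In the Hecke algebra of the cover of $GSp_{2n}$, the similitude gives an invertible Bernstein element which carries $\pi_v^I$ to $\pi'^I$. It satisfies the same commutation relations as $(z_1\cdots z_n)^{1/2}$. Since $\pi_v$ is spherical, $\pi_v^I$ is a quotient of the polynomial representation $\mathcal A$. Hence
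$$\pi'^I=\mathcal P/\mathcal I,\qquad \mathcal P=(z_1\cdots z_n)^{1/2}\mathcal A,$$
for a submodule $\mathcal I$ of $\mathcal P$.

Let $\delta_{\mathbf k}(q)=\prod(z^{\alpha/2}-qz^{-\alpha/2})$, the product being over the positive roots of $\mathfrak W_{\mathbf k}$. Let $\Alt_{\mathbf k}$ denote the alternating sum over $\mathfrak W_{\mathbf k}$. We need two identities (see \cite{Ma}, Section 5.5). Up to a nonzero constant, $\varepsilon_{\mathbf k}$ acts on $\mathcal P$ by $f\mapsto\delta_{\mathbf k}(q)\Alt_{\mathbf k}(f)/\delta_{\mathbf k}(1)$. Also, $\Alt_{\mathbf k}(\delta_{\mathbf k}(q))$ is a nonzero multiple of $\delta_{\mathbf k}(1)$, and the same holds for every parabolic subgroup.

Since $d_v=1$, there is exactly one $\mathbf k$ with $\varepsilon_{\mathbf k}\mathcal P\not\subset\mathcal I$. The $\mathcal A^{\mathfrak W_{\mathbf k}}$-module $\Alt_{\mathbf k}(\mathcal P)$ is free on a monomial multiple of $\delta_{\mathbf k}(1)$, and $\Alt_{\mathbf k}(\mathcal I)$ is a proper submodule. So the functions $\Alt_{\mathbf k}(f)/\delta_{\mathbf k}(1)$, for $f\in\mathcal I$, have a common zero in $(\C^*)^n$. Let $A_1,\dots,A_{r'},A_0$ be the multisets of its coordinates in the successive blocks. This point lies over the central character of $\pi'^I$. Thus the Satake eigenvalues are $1$ together with the multisets $A_i^\pm=A_i\cup A_i^{-1}$.

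Let $\mathbf k'$ be obtained from $\mathbf k$ by moving one variable $u$ to an adjacent block. Then $\varepsilon_{\mathbf k'}\mathcal P\subset\mathcal I$. So $\mathcal I$ contains $u^jm\,\delta_{\mathbf k'}(q)$ for all integers $j$, where $m$ is a monomial invariant under $\mathfrak W_{\mathbf k'}$. Apply $\delta_{\mathbf k}(1)^{-1}\Alt_{\mathbf k}$ to this element. The sum over $\mathfrak W_{\mathbf k}\cap\mathfrak W_{\mathbf k'}$ is evaluated by the second identity, and what remains is a sum over the conjugates of $u$. Write $P_A(u)=\prod_{a\in A}(u-a)$. Up to an invertible factor and a shift of $j$, the remaining sum is the sum of the residues in $\C^*$ of $u^jR(u)$. For the moves between blocks $i\to i+1$, $i+1\to i$, $r'\to0$ and $0\to r'$, the function $R$ is respectively
$$\frac{P_{qA_{i+1}}(u)}{P_{A_i}(u)},\qquad \frac{P_{q^{-1}A_i}(u)}{P_{A_{i+1}}(u)},\qquad \frac{(u-q)\,P_{qA_0^\pm}(u)}{P_{A_{r'}}(u)},\qquad \frac{(u+1)\,P_{q^{-1}A_{r'}}(u)}{P_{A_0^\pm}(u)}.$$
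This is immediate when the poles are simple, and it holds in general by continuity.

The sums of residues vanish for all $j$, so none of these functions has a pole in $\C^*$. (If the block to be moved from is empty, the denominator is $1$.) The first two functions give $A_i=qA_{i+1}$ for $1\le i<r'$. With $A=q^{-1}A_{r'}$, the last two give the inclusions of multisets
$$A\subset A_0^\pm\cup\{1\}\subset A\cup\{1,-1\}.$$
Thus $A_0^\pm\cup\{1\}=A\cup C$ with $C\subset\{1,-1\}$, and $A=A^{-1}$. This proves \eqref{strings}. Counting eigenvalues gives $2n+1=r|A|+|C|$. So $A$ is not empty, and the divisibility follows.
\end{proof}

\section{The Case of the Theta Representations}

Let $\Theta_{2n}^{(r)}$ be a theta representation, that is, the residue of the Borel Eisenstein series on $Sp_{2n}^{(r)}(\A)$ at an exceptional character \cite{F-G,K-P}. It is irreducible, and at almost all places its local components are the unramified theta representations studied by Gao \cite{Ga1}.

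\begin{theorem}\label{th4}
Let $n\ge2$ and $r\ge3$, and suppose that the Whittaker coefficient of $\Theta_{2n}^{(r)}$ is not zero. Then it is Eulerian if and only if $r=2n+1$, $r=4n-2$ or $r=4n$.
\end{theorem}

\begin{proof}
Gao proves the following for unramified data (\cite{Ga1}, Theorem 1.2 and Section 5). The equality $d_v=1$ is possible only if $r$ is $2n+1$, $4n-2$, $4n$ or $4n+2$. In the first three cases $d_v\le1$. In the last case there are two unramified exceptional characters $\chi_{\psi_a}$, built from the Weil factor of $x\mapsto\psi(ax)$ for $a$ a unit modulo squares, and $d_v=1$ for exactly one of them. When $F_v$ contains the $4r$-th roots of unity, it is the one for which $a$ is not a square.

By Theorem~\ref{th2}, it remains only to exclude $r=4n+2$. The characters $\chi_{\psi_a}$ with $a\in F^*$ are automorphic, and any two automorphic exceptional characters differ by a quadratic Hecke character. So $\Theta_{2n}^{(r)}$ is attached to $\chi_{\psi_a}$ for some $a\in F^*$. Infinitely many places split completely in $F(\sqrt a,\mu_{4r})$, and $d_v\ne1$ at almost all of them. Hence the coefficient is not Eulerian.
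\end{proof}

In the notation of \cite{F-G}, the descent of $\Theta_{2n}^{(r)}$, for $r$ odd and $n\le r<2n$, is a representation of the $2r$-fold cover of $Sp_{2n-r+1}$, and factorizability is obtained there only for $r=n$. Theorem~\ref{th4} explains this restriction: on these groups, in rank at least two, a theta representation has no nonzero Eulerian Whittaker coefficient unless $r=n$.

\end{document}
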